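\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wind}{wind}

\title[The topology of the Landau levels]{A short proof of the topological classification of the Landau levels}
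\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Nittis, Gomi and Moscolari showed that every Landau level defines a ``Real'' line bundle over the torus with the flip involution, that this bundle is determined by its Chern number, and that the Chern number is $1$. We prove their theorem with one Fourier series and one square root, without equivariant cohomology, Stiefel--Whitney classes or traces. We also include short proofs of their results on non-Abelian magnetic fields and on the Dixmier trace.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A charged particle confined to a plane and exposed to a constant transverse magnetic field $B>0$ is described by the \emph{Landau Hamiltonian}
\[
H_B:=\frac{\epsilon_B}{2}\big(K_1^2+K_2^2\big),\qquad
K_1:=\frac{-\ii\partial_1-\pi x_2}{\sqrt{2\pi}},\qquad
K_2:=\frac{-\ii\partial_2+\pi x_1}{\sqrt{2\pi}},
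\]
acting on $L^2(\R^2)$. Here $\epsilon_B$ is the cyclotron energy, and the unit of length is chosen so that the magnetic length satisfies $2\pi\ell_B^2=1$. The spectrum consists of the \emph{Landau levels} $E_j=\epsilon_B(j+\frac12)$, $j\in\N_0$, with spectral projections $\Pi_j$. The Bloch functions of energy $E_j$ form a bundle $\EE_j$ over the Brillouin torus $\T^2=\R^2/\Z^2$ (see Section \ref{sec:bloch}).

Complex conjugation reverses the field, and so does the exchange of the two coordinates. Their product
\[
(\Theta\psi)(x_1,x_2):=\overline{\psi(x_2,x_1)}
\]
is an anti-unitary involution with $\Theta K_1\Theta=-K_2$, and therefore commutes with $H_B$. The corresponding structure on bundles is due to Atiyah \cite{At}.

\begin{definition}
The \emph{flip} of $\T^2$ is the involution $\ff(k_1,k_2):=(-k_2,-k_1)$. A \emph{``Real''} bundle over $(\T^2,\ff)$ is a complex vector bundle with a continuous, fiberwise anti-linear self-map which covers $\ff$ and has square $+1$. If the square is $-1$, the bundle is \emph{``Quaternionic''}. Isomorphisms must intertwine these maps.
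\end{definition}

Our subject is the following theorem of De Nittis, Gomi and Moscolari.

\begin{theorem}[{\cite[Theorem 1.1]{DGM}}]\label{thm:main}
For every $j\in\N_0$ the pair $(\EE_j,\Theta)$ is a ``Real'' line bundle over $(\T^2,\ff)$. Such bundles are classified by their Chern number $c_1\in\Z$, and
\[
c_1(\EE_j)=1 .
\]
In particular, all the Landau levels define isomorphic ``Real'' line bundles.
\end{theorem}

The theorem has a topological half, the classification, and an analytic half, the values of the rank and of $c_1$. In \cite{DGM} the classification is deduced from Kahn's theorem \cite{Ka}, tables of twisted equivariant cohomology groups \cite{Go}, and a long exact sequence. One can also appeal to the classification of ``Real'' bundles over surfaces, due to Biswas, Huisman and Hurtubise \cite{BHH} and reproved by Georgieva and Zinger \cite{GZ}, or to that of ``Real'' line bundles over tori, due to Okonek and Teleman \cite{OT}. These results involve a second invariant, the class $w_1$ of the real subbundle over the fixed circle, which must then be eliminated through the congruence $w_1\equiv c_1 \pmod 2$.

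We replace all of this by a direct argument which never examines the fixed circle. The flip exchanges the two coordinate circles of the torus, so a symmetric frame over their union can be chosen freely on one of them. What remains of the torus is a disk. There a frame is made symmetric by taking its geometric mean with its mirror image. Symmetrizing frames cell by cell, and by halving a phase, is familiar from the construction of real Wannier functions (see \cite{FMP}), and the comparison of ``Real'' structures through a scalar cocycle is standard (cf.\ \cite[Section 2]{OT}). Our contribution is the observation that, with this choice of cells, one square root gives the whole classification.

The analytic half is obtained in \cite{DGM} from the trace per unit volume and the Dixmier trace. The value $c_1=1$ is much older \cite{TKNN,Ku,BES}. For recent derivations see \cite[Appendix B]{GR}, which integrates the Berry connection, and \cite{LT}, which finds the value up to sign by $K$-theory. Here we use two classical tools and claim no novelty for them. The first is the Fourier expansion known as the Weil--Brezin--Zak transform \cite[Section 1.10]{Fo}; see \cite{ST} for magnetic Laplacians on tori. The second is the reading of $c_1$ from the phase mismatch of a Bloch function \cite{TKNN,Ko}. Used together, they require no integral to be evaluated and no formula for the eigenfunctions.

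\medskip

For completeness we also prove the other three theorems stated in the introduction of \cite{DGM}. None of them is needed for Theorem \ref{thm:main}. The first involves the oscillator $Q_B:=-\ell_B^2\Delta+|x|^2/(4\ell_B^2)$ and the Dixmier trace $\Tr_{\rm Dix}$; for later extensions see \cite{BD}.

\begin{theorem}[cf.\ {\cite[Theorem 1.2]{DGM}}]\label{thm:dix}
Let $T=\sum_jt_j\Pi_j$ with $\sum_j|t_j|<\infty$. For every $\xi\geqslant0$ and every compact $\Lambda\subset\R^2$ of area $|\Lambda|>0$,
\[
\frac{1}{2\pi\ell_B^2}\Tr_{\rm Dix}\big((Q_B+2\xi)^{-1}T\big)=\frac{1}{|\Lambda|}\Tr\big(\chi_\Lambda T\chi_\Lambda\big).
\]
In particular, the left-hand side is the trace per unit volume of $T$.
\end{theorem}

The last two concern the non-Abelian Hamiltonians on $L^2(\R^2)\otimes\C^2$,
\begin{equation}\label{eq:NA}
\mathcal H:=\frac{\epsilon_B}{2}\Big((K_1-c\gamma_1)^2+(K_2-c\gamma_2)^2\Big),\qquad c\in\R .
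\end{equation}
In terms of the Pauli matrices, the \emph{Jaynes--Cummings model} has $\gamma_1=-\sigma_2$ and $\gamma_2=\sigma_1$. The \emph{``Quaternionic'' model} has $\gamma_1=-r_0-\rho$ and $\gamma_2=r_0-\rho$, where $\rho=r_1\sigma_1+r_2\sigma_3$ and $r_0,r_1,r_2\in\R$.

\begin{theorem}[{\cite[Theorem 1.3]{DGM}}]\label{thm:JC}
Each level $E_j^\pm$ of the Jaynes--Cummings model defines a ``Real'' line bundle $\EE_j^\pm$ over $(\T^2,\ff)$. It is determined by its Chern number, which is $1$.
\end{theorem}

\begin{theorem}[cf.\ {\cite[Theorem 1.4]{DGM}}]\label{thm:Q}
The spectrum of the ``Quaternionic'' model is $\{E_j\mid j\in\N_0\}$. If $E$ lies in a gap above exactly $N$ levels, the states below $E$ form a ``Quaternionic'' bundle of rank $2N$ and Chern number $2N$. These two numbers determine it up to isomorphism.
\end{theorem}

\noindent In \cite{DGM} the two numbers are shown to be even, and the spectrum is not computed.

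\medskip\noindent
{\bf Structure of the paper.} Sections \ref{sec:flip} and \ref{sec:landau} contain the entire proof of Theorem \ref{thm:main}. Section \ref{sec:NA} treats the non-Abelian models. Appendix \ref{app:Q} classifies ``Quaternionic'' bundles, and Appendix \ref{app:dix} proves Theorem \ref{thm:dix}.

\section{Flip involution and ``Real'' line bundles}\label{sec:flip}

We view $\T^2$ as the square $S=[0,1]^2$ with opposite sides identified. The boundary $\partial S$ becomes the union $\Gamma$ of the circles $\Gamma_1=\{k_2=0\}$ and $\Gamma_2=\{k_1=0\}$. These meet only at the origin and are exchanged by $\ff$.

A \emph{frame} of a complex line bundle $\LL\to\T^2$ is a continuous section without zeros. There is always a frame $u$ over $\Gamma$, because $\C\setminus\{0\}$ is connected, and a frame $s$ of the pull-back to $S$, because $S$ is contractible. For any such pair,
\begin{equation}\label{eq:c1}
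c_1(\LL)=\wind_{\partial S}(u/s),
\end{equation}
the counterclockwise winding number. This is the definition of $c_1$ as an obstruction class \cite[\S12]{MS}.

\begin{remark}[The sign]
Formula \eqref{eq:c1} agrees with the curvature integral $\frac{\ii}{2\pi}\int_S\mathrm dA$ used in \cite{DGM}, where $\nabla s=As$. Indeed, take smooth frames and put $w=u/s$. The connection form of $u$ is $A+\mathrm dw/w$, and its integral over $\partial S$ vanishes because opposite sides cancel. Stokes' theorem then gives $\frac{\ii}{2\pi}\int_S\mathrm dA=\frac1{2\pi\ii}\oint_{\partial S}\mathrm dw/w$.
\end{remark}

\begin{proposition}\label{prop:real}
Two ``Real'' line bundles over $(\T^2,\ff)$ with the same Chern number are isomorphic.
\end{proposition}

\begin{proof}
Call them $(\LL_1,\Theta_1)$ and $(\LL_2,\Theta_2)$, and let $\LL:=\Hom(\LL_1,\LL_2)$, so that $c_1(\LL)=0$. For a section $u$ of $\LL$ and a function $g$ put
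\[
u^\sharp(k):=\Theta_2\circ u(\ff k)\circ\Theta_1,\qquad g^\sharp(k):=\overline{g(\ff k)} .
\]
Then $u^{\sharp\sharp}=u$ and $(gu)^\sharp=g^\sharp u^\sharp$. An isomorphism of ``Real'' bundles is a frame of $\LL$ over $\T^2$ which is fixed by $\sharp$.

Choose a frame $u$ over $\Gamma_1$. An anti-linear involution of a complex line fixes a non-zero vector, so after multiplication by a constant we have $u^\sharp(0)=u(0)$. Define $u:=u^\sharp$ on $\Gamma_2$. Then $u$ is a frame with $u^\sharp=u$ on all of $\Gamma$. By \eqref{eq:c1} the function $u/s$ has winding number zero, so it extends to $S$ without zeros. Hence $u$ extends to a frame over $\T^2$.

Write $u^\sharp=gu$. Then $g=1$ on $\Gamma$, and $u^{\sharp\sharp}=u$ gives $g^\sharp g=1$. Since $S$ is simply connected and $\partial S$ is connected, $g$ has a continuous square root $r$ on $S$ with $r=1$ on $\partial S$. Thus $r$ is a continuous function on $\T^2$. The function $r^\sharp r$ has square $1$ and equals $1$ at the origin, so $r^\sharp r=1$. Therefore
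\[
(ru)^\sharp=r^\sharp r^2u=ru .\qedhere
\]
\end{proof}

\section{The bundles of the Landau levels}\label{sec:landau}

\subsection{The magnetic Bloch functions}\label{sec:bloch}

We recall the definition of $\EE_j$. Let $e_1,e_2$ be the standard basis of $\R^2$. For $k\in\T^2$ let $\hh_k$ be the space of all $\phi\in L^2_{\rm loc}(\R^2)$ such that
\begin{equation}\label{eq:bloch}
\phi(x+e_1)=\ee^{2\pi\ii k_1-\ii\pi x_2}\phi(x),\qquad
\phi(x+e_2)=\ee^{2\pi\ii k_2+\ii\pi x_1}\phi(x),
\end{equation}
with the scalar product of $L^2([0,1]^2)$. These are the joint eigenspaces of the magnetic translations. The differential expression $H_B$ defines a self-adjoint operator $H_B(k)$ in $\hh_k$, with domain $\hh_k\cap H^2_{\rm loc}(\R^2)$. One sets
\[
\EE_j:=\big\{(k,\phi)\ \big|\ \phi\in\ker(H_B(k)-E_j)\big\}\ \subset\ \T^2\times L^2([0,1]^2).
\]
This is the bundle of \cite[Sections 3.3 and 3.4]{DGM}, where the quasi-momentum is $2\pi k$ and a Bloch function $\phi$ is recorded through $\ee^{-2\pi\ii k\cdot x}\phi\in\hh_0$.

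\subsection{The reduction to one dimension}

For $k\in\R^2$ and $f\in L^2(\R)$ let
\begin{equation}\label{eq:Z}
(Z_kf)(x):=\ee^{\ii\pi x_1x_2}\sum_{n\in\Z}\ee^{-2\pi\ii nk_1}f(x_1+k_2+n)\,\ee^{2\pi\ii(k_2+n)x_2}.
\end{equation}
Directly from the formula, with a shift of $n$ for the second identity,
\begin{equation}\label{eq:shift}
Z_{k+e_1}=Z_k,\qquad Z_{k+e_2}=\ee^{2\pi\ii k_1}Z_k .
\end{equation}
On $L^2(\R)$ consider the canonical pair $p:=-\frac{\ii}{\sqrt{2\pi}}\frac{\mathrm d}{\mathrm dt}$ and $q:=\sqrt{2\pi}\,t$.

\begin{lemma}\label{lem:Z}
The map $Z_k$ is unitary from $L^2(\R)$ onto $\hh_k$. If $f$ is a Schwartz function, then $(Z_kf)(x)$ is smooth in $(k,x)$ and
\[
K_1Z_kf=Z_k\,pf,\qquad K_2Z_kf=Z_k\,qf .
\]
\end{lemma}

\begin{proof}
The second condition in \eqref{eq:bloch} says that $\ee^{-\ii\pi x_1x_2-2\pi\ii k_2x_2}\phi$ has period $1$ in $x_2$, that is,
\[
\phi(x)=\ee^{\ii\pi x_1x_2}\sum_{n\in\Z}a_n(x_1)\,\ee^{2\pi\ii(k_2+n)x_2}.
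\]
The first condition then reads $a_{n+1}(x_1)=\ee^{-2\pi\ii k_1}a_n(x_1+1)$. So \eqref{eq:bloch} holds exactly when $\phi$ has the form \eqref{eq:Z}, with $f(t)=a_0(t-k_2)$. By Parseval's identity,
\[
\|\phi\|^2=\sum_{n\in\Z}\int_0^1|f(x_1+k_2+n)|^2\dd x_1=\|f\|^2 ,
\]
which proves unitarity. For Schwartz $f$ the series \eqref{eq:Z} converges locally uniformly in $(k,x)$, together with all its derivatives. On its $n$-th term, $-\ii\partial_1-\pi x_2$ replaces $f$ by $-\ii f'$, while $-\ii\partial_2+\pi x_1$ multiplies by $2\pi(x_1+k_2+n)$.
\end{proof}

\subsection{The rank, the symmetry and the Chern number}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The Hermite functions $h_j$ are Schwartz functions, form an orthonormal basis of $L^2(\R)$, and satisfy $\frac12(p^2+q^2)h_j=(j+\frac12)h_j$. By Lemma \ref{lem:Z}, the vectors $Z_kh_j$ form an orthonormal basis of eigenvectors of $H_B(k)$, with the distinct eigenvalues $E_j$. So the fiber of $\EE_j$ over $k$ is spanned by $s(k):=Z_kh_j$. This vector depends continuously on $k\in\R^2$, and hence $\EE_j$ is a line bundle.

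Conjugating \eqref{eq:bloch} and exchanging $x_1$ with $x_2$ shows that $\Theta\hh_k=\hh_{\ff k}$. Since $\Theta$ is an anti-unitary involution of $L^2([0,1]^2)$ and commutes with the expression $H_B$, it makes $\EE_j$ a ``Real'' bundle.

By \eqref{eq:shift}, both $s(t,0)$ and $s(0,t)$ have period $1$ in $t$, so they define a frame $u$ over $\Gamma$. Again by \eqref{eq:shift}, $u/s$ equals $\ee^{-2\pi\ii k_1}$ on the top side of $S$ and $1$ on the other three sides. The top side is traversed from $k_1=1$ to $k_1=0$, so \eqref{eq:c1} gives $c_1(\EE_j)=1$.

Finally, $c_1$ determines a ``Real'' line bundle by Proposition \ref{prop:real}, and it takes every integer value on the tensor powers of $\EE_0$ and of its dual.
\end{proof}

\section{The bundles of the non-Abelian Landau levels}\label{sec:NA}

Let $Z_k$ and $\Theta$ act componentwise on $\C^2$-valued functions. By Lemma \ref{lem:Z}, on Schwartz functions $Z_k$ intertwines \eqref{eq:NA} with the $k$-independent operator
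\[
\widehat{\mathcal H}:=\frac{\epsilon_B}{2}\Big((p-c\gamma_1)^2+(q-c\gamma_2)^2\Big).
\]
In both models we shall find an orthonormal basis of Schwartz eigenvectors $v$ of $\widehat{\mathcal H}$. The vectors $Z_kv$ then diagonalize $\mathcal H$ on $\hh_k\otimes\C^2$. Each $v$ gives a line bundle with $c_1=1$, since the computation in Section \ref{sec:proof} used only \eqref{eq:shift}.

Moreover, if $\vartheta$ is a unitary matrix with
\begin{equation}\label{eq:theta}
\vartheta\,\overline{\gamma_1}\,\vartheta^{-1}=-\gamma_2,\qquad
\vartheta\,\overline{\gamma_2}\,\vartheta^{-1}=-\gamma_1,
\end{equation}
then $\vartheta\Theta$ exchanges the two squares in \eqref{eq:NA} and so commutes with $\mathcal H$. It covers $\ff$, and its square is $\vartheta\overline\vartheta$.

\subsection{The Jaynes--Cummings levels}

\begin{proof}[Proof of Theorem \ref{thm:JC}]
We recall the usual diagonalization (see \cite{EHS}). Put $a:=(q+\ii p)/\sqrt2$, so that $ah_j=\sqrt j\,h_{j-1}$ with $h_{-1}:=0$. Then
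\[
\epsilon_B^{-1}\widehat{\mathcal H}=a^*a+\tfrac12+c^2-\sqrt2\,c\begin{pmatrix}0&a\\a^*&0\end{pmatrix}.
\]
This operator preserves the spaces $V_j:=\C h_{j-1}\oplus\C h_j$, whose orthogonal sum is $L^2(\R)\otimes\C^2$. On $V_j$ the eigenvalues of $\widehat{\mathcal H}$ are simple and equal to
\[
E_j^\pm=\epsilon_B\Big(j+c^2\pm\tfrac12\sqrt{1+8c^2j}\Big),
\]
with only the sign $+$ when $j=0$. The eigenvectors define line bundles $\EE_j^\pm$ with $c_1=1$. (For special $c$, levels with different $j$ coincide, and the full eigenbundle is the sum of the corresponding line bundles.)

The matrix $\vartheta=\operatorname{diag}(1,\ii)$ satisfies \eqref{eq:theta} and $\vartheta\overline\vartheta=1$. As it is diagonal, $\Xi:=\vartheta\Theta$ maps $Z_kV_j$ onto $Z_{\ff k}V_j$ by Theorem \ref{thm:main}. Since $\Xi$ commutes with $\mathcal H$ and $E_j^+\neq E_j^-$, it makes each $\EE_j^\pm$ a ``Real'' bundle. Proposition \ref{prop:real} concludes the proof.
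\end{proof}

\subsection{The ``Quaternionic'' levels}

\begin{proof}[Proof of Theorem \ref{thm:Q}]
In a basis of $\C^2$ which diagonalizes $\rho$, the operator $\widehat{\mathcal H}$ is a direct sum of two operators $\frac{\epsilon_B}{2}((p-\alpha)^2+(q-\beta)^2)$ with $\alpha,\beta\in\R$. Each is diagonalized by translated and modulated Hermite functions, with simple eigenvalues $E_j$. This gives the spectrum, and shows that the states below $E$ form a sum of $2N$ line bundles with $c_1=1$. The matrix $\vartheta=\sigma_2$ anticommutes with the real matrix $\rho$, so it satisfies \eqref{eq:theta}. Since $\vartheta\overline\vartheta=-1$, the symmetry $\sigma_2\Theta$ makes this sum a ``Quaternionic'' bundle. The last claim is Proposition \ref{prop:Q}.
\end{proof}

\appendix

\section{``Quaternionic'' bundles for the flip involution}\label{app:Q}

The next statement is contained in \cite[Section 4]{BHH}. We give the standard argument by cutting and reflecting.

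\begin{proposition}\label{prop:Q}
A ``Quaternionic'' bundle over $(\T^2,\ff)$ has even rank and even Chern number, and is determined by these two numbers.
\end{proposition}

\begin{proof}
On $S$ the flip is the reflection in the anti-diagonal. This segment projects to the fixed circle $D$, which meets $\Gamma$ only at the origin, and it cuts $S$ into two triangles $\Delta$ and $\ff\Delta$.

Let $\EE,\EE'$ be ``Quaternionic'' bundles of equal rank. Over $D$ they are bundles of $\mathbb H$-vector spaces, so the rank is an even number $2m$. As $GL_m(\mathbb H)$ is connected, there is an equivariant isomorphism $\varphi:\EE\to\EE'$ over $D$. Extend it to $\Gamma_1$, using that $GL_{2m}(\C)$ is connected, and then to $\Gamma_2$ by equivariance.

Trivialize both bundles over $\Delta$, and transport the trivializing bases to $\ff\Delta$ by the structure maps. Then $\varphi$ is given by a matrix $M$ on $\partial\Delta$ and by $\overline{M\circ\ff}$ on $\partial(\ff\Delta)$. Both $\ff$ and conjugation reverse orientation, so the two determinants have the same winding number $d$. Apply \eqref{eq:c1} to the frame $\det\varphi$ of $\Hom(\det\EE,\det\EE')$, and split the winding number into the contributions of the two triangles. Each contribution is independent of the trivialization over its triangle, so
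\[
c_1(\EE')-c_1(\EE)=2d .
\]
Taking for $\EE$ the product bundle $\T^2\times\mathbb H^m$ shows that $c_1(\EE')$ is even. If the two Chern numbers agree, then $d=0$. Since $\det$ induces an isomorphism $\pi_1(GL_{2m}(\C))\simeq\Z$, the isomorphism $\varphi$ extends over $\Delta$, and then over $\ff\Delta$ by equivariance.
\end{proof}

\section{The Dixmier trace formula}\label{app:dix}

Let $\mu_0(A)\geqslant\mu_1(A)\geqslant\dots$ be the singular values of a compact operator $A$, and put $\tau_N(A):=(\log N)^{-1}\sum_{n<N}\mu_n(A)$. The operators with $\|A\|_{1^+}:=\sup_{N\geqslant2}\tau_N(A)<\infty$ form a Banach space, whose norm dominates the operator norm. Every Dixmier trace is a continuous linear functional on this space, equal to $\lim_N\tau_N(A)$ when $A\geqslant0$ and the limit exists \cite[Section 7.5]{GVF}.

We also use the classical orthonormal basis $\{\psi_{j,m}\}_{j,m\in\N_0}$ of $L^2(\R^2)$ in which $H_B\psi_{j,m}=E_j\psi_{j,m}$ and $Q_B\psi_{j,m}=(j+m+1)\psi_{j,m}$ \cite{Fock}.

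\begin{proof}[Proof of Theorem \ref{thm:dix}]
Recall that $2\pi\ell_B^2=1$. As in \cite{DGM}, we show that both sides equal $\sum_jt_j$.

The positive operator $A_j:=(Q_B+2\xi)^{-1}\Pi_j$ has singular values
\[
\mu_m(A_j)=(j+m+1+2\xi)^{-1}\leqslant(m+1)^{-1}.
\]
Hence $\Tr_{\rm Dix}A_j=1$ and $\sup_j\|A_j\|_{1^+}<\infty$. The series $\sum_jt_jA_j$ therefore converges absolutely in this norm, and every Dixmier trace of its sum is $\sum_jt_j$.

The inverse magnetic Bloch--Floquet transform $(\phi_k)_k\mapsto\int_S\phi_k\dd k$ is unitary from $\int^\oplus_S\hh_k\dd k$ onto $L^2(\R^2)$ and intertwines the operators $H_B(k)$ with $H_B$. So the integral operator $W:L^2(S)\to L^2(\R^2)$ with kernel $(Z_kh_j)(x)$ satisfies $WW^*=\Pi_j$. The trace of $\chi_\Lambda\Pi_j\chi_\Lambda$ is the squared Hilbert--Schmidt norm of $\chi_\Lambda W$. By Parseval's identity in the variable $k_1$, it equals
\[
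\int_\Lambda\int_S|(Z_kh_j)(x)|^2\dd k\dd x
=\int_\Lambda\int_0^1\sum_{n\in\Z}|h_j(x_1+k_2+n)|^2\dd k_2\dd x=|\Lambda| .
\]
The operators $\chi_\Lambda\Pi_j\chi_\Lambda$ are positive, so $\sum_jt_j\chi_\Lambda\Pi_j\chi_\Lambda$ converges absolutely in trace norm, and its trace is $|\Lambda|\sum_jt_j$.
\end{proof}

\end{document}
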